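\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\kk}{\Bbbk}
\newcommand{\NH}{\mathrm{NH}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\sch}{\mathfrak s}
\newcommand{\bNH}{{}^{\mathfrak b}\NH_n^-}
\newcommand{\dNH}{{}^{\mathfrak d}\NH_n^-}
\newcommand{\bLa}{{}^{\mathfrak b}\!\Lambda_n^-}
\newcommand{\dLa}{{}^{\mathfrak d}\!\Lambda_n^-}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ev}{ev}

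\begin{document}

\title[Spin nilHecke algebras are matrix algebras]
{A short proof that spin nilHecke algebras\\ of type B and D are matrix algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Johnson and Wang
that the spin nilHecke algebras of type B (over $\Z$) and of type D (over
$\Q$) are matrix algebras over the rings of spin symmetric polynomials.
The two types are handled at once, and the isomorphism is obtained without
counting ranks or knowing what the spin symmetric polynomials are.
In type D the proof works over $\Z[\frac12]$, which confirms a conjecture
of Johnson and Wang. We also show that $2$ has to be inverted.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

The nilHecke algebra of type A is a matrix algebra over the symmetric
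polynomials; cf.\ \cite{La10}. Its spin (or odd) analogue acts on
polynomials in anticommuting variables. It is the nil version of an algebra
of Wang \cite{Wa09}, and it appears in \cite{EKL14, KKT16}. Ellis, Khovanov
and Lauda \cite[Corollary~2.14]{EKL14} identified it with a matrix algebra
over the odd symmetric polynomials; see also \cite[\S5]{BK22}.

\subsection{The spin type B/D results}

Building on \cite{KW08}, Johnson and Wang \cite{JW17} introduced spin
nilHecke algebras $\bNH$ and $\dNH$ of type B and D. These act on the
skew-polynomial algebra $\Pol_n^-$ through odd Demazure operators, whose
joint kernels $\bLa$ and $\dLa$ are the rings of spin symmetric
polynomials. The main result \cite[Theorems~5.5 and~5.10]{JW17} is that the
actions give isomorphisms
\begin{align}
\bNH &\cong \End_{\bLa}(\Pol_n^-)\cong \Mat_{2^n n!}(\bLa)
 &&\text{over }\Z, \label{eq:introB}\\
\dNH &\cong \End_{\dLa}(\Pol_n^-)\cong \Mat_{2^{n-1}n!}(\dLa)
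 &&\text{over }\Q. \label{eq:introD}
\end{align}
That \eqref{eq:introD} holds over $\Z[\frac12]$ is
\cite[Conjecture~5.11]{JW17}, checked there for $n=2$.

The proof in \cite{JW17} has four stages. The spin symmetric polynomials
are determined by a comparison with the usual ones modulo $2$. The spin
Schubert polynomial $\sch_e$ is evaluated, separately in each type, by
tracking cancellations in an $(n-1)$-fold sum. Then $\Pol_n^-$ is shown to
be free, by induction on $n$ in type B and by counting in type D. Lastly,
graded ranks are compared.

\subsection{The goal}

We aim to prove \eqref{eq:introB} and \eqref{eq:introD} directly from the
defining relations. Of the four stages only the evaluation of $\sch_e$ is
kept, and the $(n-1)$-fold sum is replaced by a recursion with two terms,
one of which vanishes for a formal reason. The isomorphism then follows
by inverting a triangular matrix. No result of \cite{JW17} is used. Apart
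from the basic description of the Weyl groups, the one outside input to the
isomorphism is Tits' theorem on reduced words.

\subsection{The main results}

The sections are arranged as follows.

\begin{enumerate}
\item In Section~\ref{sec:alg} we recall the algebras and construct their
polynomial representations. All relations are checked from a single
commutation formula.

\item In Section~\ref{sec:schubert} we show that $\sch_e=\pm1$ in type B
and $\sch_e=\pm2^{n-1}$ in type D; see Proposition~\ref{prop:key}.

\item In Theorem~\ref{thm:main} we prove \eqref{eq:introB} over $\Z$ and
\eqref{eq:introD} over $\Z[\frac12]$, together with the Schubert basis and
the PBW basis. This settles the conjecture. By
Proposition~\ref{prop:sharp}, \eqref{eq:introD} fails if $2$ is not
inverted.

\item In Section~\ref{sec:sym} we recover the description of $\bLa$ and
$\dLa$ as a consequence of Theorem~\ref{thm:main}.
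\end{enumerate}

\subsection{Relation to earlier work}

For commutative polynomial rings, the idea of deducing freeness over the
invariants from a triangular matrix of Demazure operators is due to
Demazure \cite{De73}. There the diagonal entry is the torsion index. See
\cite[\S6]{CPZ13} and \cite{CZZ16, RZ23} for later accounts and
generalizations. Our proof of Theorem~\ref{thm:main} is an adaptation of
this idea, arranged so that no commutativity, fraction field or invariant
theory is needed. We claim no novelty for its commutative counterpart.
In the spin setting, the same triangularity is used in \cite{EKL14, JW17}
for linear independence, while spanning and surjectivity are treated by
other means.

The algebras, the Schubert polynomials, the reduced words of
Section~\ref{sec:schubert} and the values of $\sch_e$ all come from
\cite{JW17}. The induction on monomials in Proposition~\ref{prop:rep} is
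the one in \cite[Proposition~2.1]{EKL14}.

\section{Spin nilHecke algebras and odd Demazure operators}
\label{sec:alg}

In this section we write the relations of type B and D in a common form,
and verify them on skew polynomials.

\subsection{The algebras}

Fix a subring $\kk\subseteq\Q$. Let $W$ be the Weyl group of type $B_n$
($n\ge1$) or $D_n$ ($n\ge2$), with simple reflections $s_1,\dots,s_n$,
length function $\ell$ and longest element $w_0$. We regard $W$ as a group
of signed permutations. Thus $s_i$ swaps the coordinates $i$ and $i+1$ for
$i<n$, while $s_n$ negates the last coordinate in type B, and swaps and
negates the last two in type D. Write $m_{ij}$ for the order of $s_is_j$.

Let
\[
P=\Pol_n^-=\kk\langle x_1,\dots,x_n\rangle/(x_jx_k+x_kx_j : j\ne k),
\]
a free $\kk$-module on the ordered monomials. Let $V$ be the span of
$x_1,\dots,x_n$, with coordinate forms $\epsilon_1,\dots,\epsilon_n$. Let
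$\theta$ be the automorphism of $P$ that negates $x_n$ and fixes the other
variables. We define involutive automorphisms $\sigma_i$ of $P$ and linear
forms $a_i$ on $V$ by
\begin{equation}\label{eq:data}
\begin{array}{lll}
i<n: & \sigma_i(x_j)=-x_{(i,i+1)j}, & a_i=\epsilon_i+\epsilon_{i+1};\\[2pt]
i=n,\text{ type B}: & \sigma_n(x_j)=-x_j, & a_n=\epsilon_n;\\[2pt]
i=n,\text{ type D}: & \sigma_n=\theta\sigma_{n-1}\theta,
 & a_n=a_{n-1}\theta=\epsilon_{n-1}-\epsilon_n.
\end{array}
\end{equation}
On $V$, the map $-\sigma_i$ is the signed permutation $s_i$, except that
$-\sigma_n$ is the identity in type B. Hence the $\sigma_i$ satisfy the
braid relations of $W$.

For $i\ne j$, set $\kappa_{ij}=1$ if $m_{ij}=3$, or if the type is D and
$\{i,j\}=\{n-1,n\}$. Set $\kappa_{ij}=-1$ in all other cases.

\begin{definition}\label{def:NH}
The \emph{spin nilHecke algebra} $\NH$ is the $\kk$-algebra generated by
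$P$ and $\partial_1,\dots,\partial_n$, with relations
\begin{align}
\partial_i v&=\sigma_i(v)\partial_i+a_i(v) &&(v\in V), \label{eq:R1}\\
\partial_i^2&=0, \label{eq:R2}\\
\partial_i\partial_j\partial_i\cdots
 &=\kappa_{ij}\,\partial_j\partial_i\partial_j\cdots
 &&(i\ne j,\ m_{ij}\text{ factors on each side}). \label{eq:R3}
\end{align}
\end{definition}

Taking $v=x_1,\dots,x_n$ in \eqref{eq:R1} gives back the presentations of
$\bNH$ and $\dNH$ in \cite[Definitions~2.1 and~2.2]{JW17}. The algebra is
graded by $|x_j|=2$ and $|\partial_i|=-2$. The parity of a homogeneous
element is half its degree modulo $2$, so degree-preserving maps also
preserve parity.

\subsection{The polynomial representation}

\begin{prop}\label{prop:rep}
There are unique $\kk$-linear operators $\partial_1,\dots,\partial_n$ on
$P$ with $\partial_i|_V=a_i$ and
\begin{equation}\label{eq:leibniz}
\partial_i(fg)=\partial_i(f)g+\sigma_i(f)\partial_i(g)\qquad(f,g\in P).
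\end{equation}
With $P$ acting by left multiplication, they define an action of $\NH$
on $P$.
\end{prop}

\begin{proof}
Uniqueness is clear. In type D we take
$\partial_n=\theta\partial_{n-1}\theta$. In the other cases, define
$\partial_i$ on the free algebra by the same rules. It sends
$x_jx_k+x_kx_j$, for $j\neq k$, to
\[
a_i(x_j)\big(x_k+\sigma_i(x_k)\big)+a_i(x_k)\big(x_j+\sigma_i(x_j)\big).
\]
Both terms vanish unless $i<n$ and $\{j,k\}=\{i,i+1\}$, and then they
cancel. So $\partial_i$ descends to $P$. Relation \eqref{eq:R1} is a case
of \eqref{eq:leibniz}, and iterating it gives
\begin{equation}\label{eq:commute}
\begin{split}
\partial_{i_1}\cdots\partial_{i_m}v
={}&\sigma_{i_1}\cdots\sigma_{i_m}(v)\,\partial_{i_1}\cdots\partial_{i_m}\\
&+\sum_{t=1}^m a_{i_t}\sigma_{i_{t+1}}\cdots\sigma_{i_m}(v)\,
\partial_{i_1}\cdots\widehat{\partial_{i_t}}\cdots\partial_{i_m}.
\end{split}
\end{equation}

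Let $R$ be the difference of the two sides of \eqref{eq:R2} or
\eqref{eq:R3}. Since $R(1)=0$, it suffices to show that $Rv\in VR$ for all
$v\in V$, for then $R$ kills every monomial by induction on the degree.
For $R=\partial_i^2$ this follows from \eqref{eq:commute} and
$a_i\sigma_i=-a_i$.

Now apply \eqref{eq:commute} to both sides of \eqref{eq:R3}. The leading
terms combine to an element of $VR$, because the $\sigma_i$ satisfy the
braid relations. By \eqref{eq:R2}, only the terms $t=1$ and $t=m$ of each
sum survive. The first term of each side cancels the last term of the
other, provided that, for both orderings of $i,j$,
\[
a_i\sigma_j=\kappa_{ij}a_i\ \ (m_{ij}=2),\quad
a_i\sigma_j\sigma_i=a_j\ \ (m_{ij}=3),\quad
a_i\sigma_j\sigma_i\sigma_j=-a_i\ \ (m_{ij}=4).
\]
These identities are read off from \eqref{eq:data}.
\begin{itemize}
\item If $m_{ij}=2$ and $\kappa_{ij}=-1$, then $\sigma_j$ negates each
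$\epsilon_k$ occurring in $a_i$. For the pair $\{n-1,n\}$ in type D we have
$a_n\sigma_{n-1}=a_n$, and conjugation by $\theta$ gives
$a_{n-1}\sigma_n=a_{n-1}$.
\item For $i\le n-2$ and the pair $\{i,i+1\}$ we have
$a_i\sigma_{i+1}=-\epsilon_i-\epsilon_{i+2}=a_{i+1}\sigma_i$. The pair
$\{n-2,n\}$ in type D is the $\theta$-conjugate of $\{n-2,n-1\}$.
\item For $m_{ij}=4$, use $\sigma_n|_V=-1$, $\sigma_{n-1}^2=1$ and
$a_{n-1}\sigma_{n-1}=-a_{n-1}$. \qedhere
\end{itemize}
\end{proof}

The ring of \emph{spin symmetric polynomials} is
\[
\Lambda=\bigcap_{i=1}^n\ker\partial_i\subseteq P.
\]
By \eqref{eq:leibniz}, each $\ker\partial_i$ is a graded subalgebra, and
\begin{equation}\label{eq:linear}
\partial_i(fg)=\partial_i(f)g\qquad\text{if }\partial_i(g)=0.
\end{equation}
Viewing $P$ as a right $\Lambda$-module, we thus have a homomorphism of
algebras
\[
\phi:\NH\longrightarrow\End_\Lambda(P).
\]

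\subsection{The elements \texorpdfstring{$\partial_w$}{dw}}

For each $w\in W$ fix a reduced word $s_{i_1}\cdots s_{i_l}$ and put
$\partial_w=\partial_{i_1}\cdots\partial_{i_l}$. Tits' theorem
\cite[Theorem~3.3.1]{BB05} says that any two reduced words for $w$ are
connected by braid moves, and that braid moves turn any non-reduced word
into one with two equal adjacent letters. Hence another reduced word
changes $\partial_w$ at most by a sign, and
\begin{equation}\label{eq:product}
\partial_u\partial_w=
\begin{cases}
\pm\partial_{uw}&\text{if }\ell(uw)=\ell(u)+\ell(w),\\
0&\text{otherwise}.
\end{cases}
\end{equation}
Moving variables to the left by \eqref{eq:R1}, we obtain
\begin{equation}\label{eq:span}
\NH=\sum_{w\in W}P\,\partial_w.
\end{equation}

\section{Spin Schubert polynomials}
\label{sec:schubert}

In this section we apply $\partial_{w_0}$ to a staircase monomial. This is
the only computation that the isomorphism requires.

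\subsection{The longest Demazure operator}

The two types enter through the data in Table~\ref{tab:data}.

\begin{table}[ht]
\caption{Data for types B and D}\label{tab:data}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|}
\hline
Type & $r$ & $T_r$ & $d_k$ & $c$\\ \hline
B & $n$ & $\partial_n$ & $2(n-k)+1$ & $1$\\ \hline
D & $n-1$ & $\partial_{n-1}\partial_n$ & $2(n-k)$ & $2$\\ \hline
\end{tabular}
\end{table}

For $k<r$ put $T_k=\partial_kT_{k+1}\partial_k$, so that $T_k$ is a product
of $d_k$ Demazure operators. For $1\le k\le r$ put
\[
\Delta_k=T_kT_{k+1}\cdots T_r,\qquad
p_k=x_k^{d_k}x_{k+1}^{d_{k+1}}\cdots x_r^{d_r},
\]
and let $p_{r+1}=1$.

The word defining $T_k$ represents the signed permutation that negates
coordinate $k$ (type B), or coordinates $k$ and $n$ (type D). So the word
defining $\Delta_k$ represents the longest element of
$\langle s_k,\dots,s_n\rangle$. It is reduced, since its length
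$d_k+\dots+d_r$ is $(n-k+1)^2$ in type B and $(n-k+1)(n-k)$ in type D.
By \eqref{eq:product},
\begin{equation}\label{eq:longest}
\Delta_1=\pm\partial_{w_0},\qquad \partial_i\Delta_k=0\quad(k\le i\le n).
\end{equation}

\begin{prop}\label{prop:key}
For $1\le k\le r$ we have
\[
\textup{(a)}\ \ T_k(x_k^{d_k})=\pm c,\qquad
\textup{(b)}\ \ \Delta_k(p_k)=\pm c^{\,r-k+1},\qquad
\textup{(c)}\ \ T_k(x_k^{d_k+1})=0.
\]
In particular, $\partial_{w_0}(p_1)=\pm c^{\,r}$.
\end{prop}

\begin{proof}
We use descending induction on $k$. Note that for $k<r$ the operators
$\partial_{k+1},\dots,\partial_n$ kill $x_k$ and anticommute with it.

(a) For $k=r$ we have $\partial_n(x_n)=1$ in type B, and
$\partial_{n-1}\partial_n(x_{n-1}^2)=\partial_{n-1}(x_{n-1}+x_n)=2$ in
type D. Let $k<r$ and $d=d_k$, so that $d_{k+1}=d-2$. By
\eqref{eq:leibniz} and \eqref{eq:linear},
\[
T_{k+1}\partial_k(x_k^d)
=\sum_{j=0}^{d-1}(-1)^j\,T_{k+1}(x_{k+1}^j)\,x_k^{d-1-j}.
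\]
The terms with $j<d-2$ vanish for degree reasons. By (a) and (c) for $k+1$,
the term $j=d-2$ is $\pm c\,x_k$ and the term $j=d-1$ is zero. Applying
$\partial_k$ gives (a).

(b) For every $m\ge0$ we have
\begin{equation}\label{eq:factor}
\Delta_k(x_k^mp_{k+1})=\pm c^{\,r-k}\,T_k(x_k^m).
\end{equation}
This is trivial for $k=r$. For $k<r$, move $x_k^m$ to the left of
$\Delta_{k+1}$ and use (b) for $k+1$. Now take $m=d_k$ and use (a).

(c) The element $g=T_k(x_k^{d_k+1})$ is a linear combination of
$x_k,\dots,x_n$. By \eqref{eq:factor}, a nonzero multiple of $g$ lies in the
image of $\Delta_k$. So \eqref{eq:longest} gives $a_i(g)=\partial_i(g)=0$
for $k\le i\le n$. By \eqref{eq:data} these equations force $g=0$.
\end{proof}

\subsection{Triangularity}

As in \cite[\S4]{JW17}, the \emph{spin Schubert polynomials} are
\[
\sch_w=\partial_{w^{-1}w_0}(p_1)\qquad(w\in W).
\]
They are homogeneous, with $|\sch_w|=2\ell(w)$.

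\begin{cor}\label{cor:triangular}
We have $\partial_w(\sch_w)=\pm c^{\,r}$. If $u\ne w$ and
$\ell(u)\ge\ell(w)$, then $\partial_u(\sch_w)=0$.
\end{cor}

\begin{proof}
If $\ell(u)\ge\ell(w)$, then $\ell(u)+\ell(w^{-1}w_0)\ge\ell(w_0)$. So by
\eqref{eq:product} the product $\partial_u\partial_{w^{-1}w_0}$ is
$\pm\partial_{w_0}$ if $u=w$, and zero otherwise. Apply
Proposition~\ref{prop:key}.
\end{proof}

\section{The matrix algebra identification}
\label{sec:matrix}

In this section we prove the main theorem, and then show that its
hypothesis in type D is necessary.

\subsection{The isomorphism}

\begin{thm}\label{thm:main}
Let $\kk$ be any subring of $\Q$ in type B, and any subring of $\Q$
containing $\frac12$ in type D.
\begin{enumerate}
\item $P$ is a free right $\Lambda$-module with basis $\{\sch_w\}_{w\in W}$.
\item $\NH$ is a free left $P$-module with basis $\{\partial_w\}_{w\in W}$.
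\item We have isomorphisms of graded algebras
\[
\NH\xrightarrow{\ \phi\ }\End_\Lambda(P)\cong\Mat_{|W|}(\Lambda),
\]
where the matrix unit $E_{u,w}$ has degree $2\ell(u)-2\ell(w)$.
\end{enumerate}
\end{thm}

\begin{proof}
List $W$ as $u_1,\dots,u_N$ in order of weakly increasing length, and write
$D_j=\partial_{u_j}$ and $b_k=\sch_{u_k}$. By
Corollary~\ref{cor:triangular}, the matrix
\[
M=\big(D_j(b_k)\big)_{1\le j,k\le N}\in\Mat_N(P)
\]
is upper triangular, and its diagonal entries $\gamma_k=\pm c^{\,r}$ are
units of $\kk$. Hence $M$ is invertible over $P$.

(1) If $\sum_kb_k\lambda_k=0$ with $\lambda_k\in\Lambda$, then applying
the $D_j$ shows that $M$ kills the column $(\lambda_k)$. So all
$\lambda_k$ are zero. To see that the $b_k$ span, let
\[
F_k=\{f\in P: D_j(f)=0\text{ for all }j>k\}.
\]
Then $F_N=P$, and $F_0=0$ because $D_1=1$. Let $f\in F_k$ with $k\ge1$.
By \eqref{eq:product}, each $\partial_iD_k$ is zero or $\pm D_j$ for some
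$j>k$. Therefore $D_k(f)\in\Lambda$, and \eqref{eq:linear} gives
\[
f-\gamma_k^{-1}\,b_k\,D_k(f)\in F_{k-1}.
\]
Thus $F_k\subseteq b_k\Lambda+F_{k-1}$ for all $k$, which proves (1).

(2) and (3). Consider the maps
\[
P^N\xrightarrow{\ \alpha\ }\NH\xrightarrow{\ \phi\ }\End_\Lambda(P)
\xrightarrow{\ \ev\ }P^N,
\]
where $\alpha(f_1,\dots,f_N)=\sum_jf_jD_j$ and
$\ev(\psi)=(\psi(b_1),\dots,\psi(b_N))$. The composite is right
multiplication of row vectors by $M$, so it is bijective. The map $\alpha$
is surjective by \eqref{eq:span}, and $\ev$ is bijective by (1). It follows
that $\alpha$ and $\phi$ are bijective. Finally, $\phi$ preserves degrees,
and the homogeneous basis in (1) identifies $\End_\Lambda(P)$ with the
stated graded matrix algebra.
\end{proof}

Taking $\kk=\Z$ in type B and $\kk=\Q$ in type D gives
\cite[Theorems~5.5 and~5.10]{JW17}. Taking $\kk=\Z[\frac12]$ in type D
gives \cite[Conjecture~5.11]{JW17}. The graded matrix sizes in those
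statements are the values of the Poincar\'e polynomial
\cite[\S\S3.7, 3.15]{Hu90}
\begin{equation}\label{eq:poincare}
\sum_{w\in W}q^{2\ell(w)}=\prod_{i=1}^n\frac{1-q^{2h_i}}{1-q^2}
=\begin{cases}
q^{n^2}[2n]!!&\text{in type B},\\
q^{n(n-1)}[n][2n-2]!!&\text{in type D}.
\end{cases}
\end{equation}
Here $(h_i)$ is $(2,4,\dots,2n)$ in type B and $(2,4,\dots,2n-2,n)$ in
type D, and we write $[m]=(q^m-q^{-m})/(q-q^{-1})$ and
$[2m]!!=[2][4]\cdots[2m]$.

\begin{cor}\label{cor:PBW}
For every $\kk\subseteq\Q$ and in both types, $\NH$ acts faithfully on $P$,
and the elements $x_1^{k_1}\cdots x_n^{k_n}\partial_w$, for
$k_i\in\N$ and $w\in W$, form a $\kk$-basis of $\NH$.
\end{cor}

\begin{proof}
These elements span by \eqref{eq:span}. They act as linearly independent
operators by Theorem~\ref{thm:main} for $\Q$.
\end{proof}

\begin{rem}
The proof of Theorem~\ref{thm:main} uses only the Leibniz rule, the
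formulas \eqref{eq:product} and \eqref{eq:span}, and a homogeneous
polynomial that $\partial_{w_0}$ sends to a unit of $\kk$. It therefore
applies as well in spin type A, where $\Lambda$ is not commutative, and to
the usual nilHecke algebras.
\end{rem}

\subsection{The prime 2 in type D}

\begin{prop}\label{prop:sharp}
In type D, suppose that $\frac12\notin\kk$. Then $\NH$ is not isomorphic to
$\Mat_{|W|}(A)$ for any ring $A$.
\end{prop}

\begin{proof}
We have $P/2P=\F_2[x_1,\dots,x_n]$. On this quotient
$\partial_1,\dots,\partial_{n-1}$ act as the usual divided differences, and
$\partial_n$ acts as $\partial_{n-1}$ because $\theta$ acts trivially. These
operators commute with multiplication by symmetric polynomials. So $\NH$
acts on the coinvariant algebra of $S_n$ over $\F_2$, which has dimension
$n!$. On the other hand, a nonzero module over $\Mat_{|W|}(A)$ is a direct
sum of $|W|$ isomorphic nonzero abelian groups. As $|W|=2^{n-1}n!>n!$, the
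proposition follows.
\end{proof}

\begin{rem}
The proof of \cite[Theorem~5.5]{JW17} deduces the surjectivity of $\phi$
from its injectivity and an equality of graded ranks. Over $\Z$ this step
needs a further argument, such as the invertibility of $M$. Indeed, in
type D over $\Z$ the map $\phi$ is injective and is an isomorphism over
$\Q$. Yet $\frac12(\partial_{n-1}-\partial_n)$ is a $\Lambda$-linear
endomorphism of $P$, and by Corollary~\ref{cor:PBW} it is not in the image
of $\phi$.
\end{rem}

\section{The spin symmetric polynomials}
\label{sec:sym}

In this section we identify the entries of the matrix algebras, recovering
\cite[Theorem~3.5 and Proposition~3.10]{JW17}. The elements $y_j=x_j^2$ are
central in $P$. Let $e_k(y)$ be their elementary symmetric polynomials, and
let $z=x_1\cdots x_n$, so that $z^2=\pm e_n(y)$.

\begin{prop}\label{prop:sym}
For every $\kk\subseteq\Q$, the ring $\Lambda$ is the commutative
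polynomial algebra
\[
\kk[e_1(y),\dots,e_n(y)]\ \text{ in type B},\qquad
\kk[e_1(y),\dots,e_{n-1}(y),z]\ \text{ in type D}.
\]
\end{prop}

\begin{proof}
Let $S=\kk[y_1,\dots,y_n]^{S_n}$. Put $\Lambda'=S$ in type B and
$\Lambda'=S\oplus zS$ in type D. By the fundamental theorem on symmetric
polynomials, $\Lambda'$ is the stated polynomial algebra. Its generators
have degrees $2h_1,\dots,2h_n$.

For $i<n$, the subalgebra $\ker\partial_i$ contains $x_ix_{i+1}$,
$y_i+y_{i+1}$, and the $x_j$ with $j\ne i,i+1$. Hence it contains $S$
and $z$. In type B, $\ker\partial_n$ contains every $y_j$. In type D,
$\ker\partial_n=\theta(\ker\partial_{n-1})$ and
$\theta(\Lambda')=\Lambda'$. Thus $\Lambda'\subseteq\Lambda$.

If $\kk=\Q$, then Theorem~\ref{thm:main}(1) and \eqref{eq:poincare} give
the graded ranks
\[
\rk_q\Lambda=\frac{(1-q^2)^{-n}}{\sum_{w}q^{2\ell(w)}}
=\prod_{i=1}^n\frac1{1-q^{2h_i}}=\rk_q\Lambda',
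\]
so $\Lambda=\Lambda'$. In general it follows that
$\Lambda=P\cap\Q\Lambda'$. Comparing coefficients of monomials shows that
this intersection is $\Lambda'$.
\end{proof}

\begin{cor}
Under the hypothesis of Theorem~\ref{thm:main}, the spin Schubert
polynomials are also a basis of $P$ as a left $\Lambda$-module, and the
center of $\NH$ is isomorphic to $\Lambda$.
\end{cor}

\begin{proof}
The $y_j$ are central and $zx_j=(-1)^{n-1}x_jz$. So
$\sch_w\lambda=\tau_w(\lambda)\sch_w$ for all $\lambda\in\Lambda$, where
$\tau_w$ is an automorphism of $\Lambda$ that fixes $S$ and, in type D,
sends $z$ to $\pm z$. The first claim now follows from
Theorem~\ref{thm:main}(1). The second follows from
Theorem~\ref{thm:main}(3), since $\Lambda$ is commutative.
\end{proof}

\begin{rem}
In type D the center is thus larger than the algebra $S$ given in
\cite[Corollary~3.12]{JW17}. For example, $z$ is central when $n$ is odd.
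\end{rem}

\end{document}
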